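\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The Optimal Radius Bound for Polarons at Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank, Lieb and Seiringer proved that a bound system of Fr\"ohlich polarons keeps a bounded radius until it breaks up, provided the Coulomb repulsion $U$ stays a fixed fraction above $2\alpha$. What happens without this proviso? For $N$ polarons we show that the inverse radius is at least $(U-2\alpha)/C_N$, with $C_N$ independent of $\alpha$ and $U$. For the bipolaron we determine the best constant in the radius bound for every $\alpha$. With $\delta_c=U_c-2\alpha$, it is comparable to $\delta_c\ln(2+1/\delta_c)$, and for small $\delta_c$ it is asymptotic to $3m\,\delta_c\ln(1/\delta_c)$, where $m$ is the effective mass. In particular, the bipolaron transition is of first order if and only if $U_c>2\alpha$, and exactly in this case there is a ground state at threshold.
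\end{abstract}

\maketitle

\section{Introduction}

We study the size of a system of Fr\"ohlich polarons at the point where the Coulomb repulsion $U$ breaks it up. Frank, Lieb and Seiringer \cite{FLS} proved that the radius stays bounded there, so that the transition is of first order, as proposed in \cite{VPD}. Their theorem requires $U$ to exceed $2\alpha$ by a fixed fraction. We remove this restriction, and for two polarons we find the optimal constant. It turns out that \emph{the bipolaron transition is of first order exactly when the critical repulsion is strictly larger than $2\alpha$.}

The Hamiltonian acts in $L^2(\R^{3N})\otimes\F$, where $\F$ is the bosonic Fock space over $L^2(\R^3)$, and reads
\begin{equation}
H^{(N)}_U=\sum_{i=1}^N\big(p_i^2-\sqrt\alpha\,\phi(g_{x_i})\big)+H_f+\sum_{i<j}\frac U{|x_i-x_j|}\,.
\end{equation}
Here $H_f$ is the number operator, $\phi(f)=a(f)+a^\dagger(f)$, and $g_x(y)=\pi^{-3/2}|x-y|^{-2}$ is Fr\"ohlich's coupling function in position space, so that $\la g_x,g_y\ra=|x-y|^{-1}$. Let $E^{(N)}_U$ be the bottom of the spectrum, and let
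$$
\widetilde E^{(N)}_U=\min_{1\le n<N}\big(E^{(n)}_U+E^{(N-n)}_U\big)\ \ge E^{(N)}_U
$$
be the break-up energy. The system is \emph{bound} if this inequality is strict. We drop indices when no confusion can arise, and we put
$$
\delta=U-2\alpha\,,\qquad D=\max_{i,j}|x_i-x_j|\,.
$$

\emph{Statistics.} We impose no symmetry on the wave functions. The energies are then those of bosons and, for $N=2$, those of two electrons with spin. For more fermions see Remark \ref{rem:fermi}.

The following results are closest to ours.
\begin{enumerate}
\item By \cite[Thms.~2 and 3]{FLS}, if the system is bound and $U>2\alpha(1+\epsilon)$, then every normalized $\Psi$ satisfies
\begin{equation}\label{FLS}
\la\Psi|D^{-1}|\Psi\ra\ge\kappa\,\frac{\la\Psi|\widetilde E-H|\Psi\ra}{\widetilde E-E}
\end{equation}
with $\kappa=(U-2\alpha(1+\epsilon))/[C_\epsilon(N)(1+U/\alpha)]$. For $\delta\ll\alpha$, their proof yields a $\kappa$ of order $\delta^3/\alpha^2$.

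\item The bipolaron is bound exactly for $U<U_c(\alpha)$, and
\begin{equation}\label{known1}
2\alpha\le U_c(\alpha)\le53.2\,\alpha\,,\qquad 2E^{(1)}-E^{(2)}_0\le\tfrac73\alpha^2\,;
\end{equation}
see \cite[Thm.~2 and Lemma~2]{FLST} and \cite[Sec.~3]{FLS}. The strong coupling limit \cite{MS} and binding in the Pekar--Tomasevich model \cite{Le} give
\begin{equation}\label{known2}
\liminf_{\alpha\to\infty}U_c(\alpha)/\alpha>2\,.
\end{equation}
For small $\alpha$, variational calculations quoted in \cite{FLST} suggest that $U_c=2\alpha$. In that case \eqref{FLS} gives no information.

\item For $U<U_c$ the bipolaron has a ground state at total momentum zero \cite{MS}. The case $U=U_c$ was left aside in \cite{FLS}.

\item For Schr\"odinger operators a repulsive Coulomb tail produces a bound state at threshold \cite{HHS,Gr,BFLS,HJL}, while a short-range potential in $\R^3$ produces a resonance \cite{KS}. A logarithm in the crossover between the two is familiar from proton--proton scattering \cite{Be}.
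\end{enumerate}

Theorem \ref{thm:N} below shows that \eqref{FLS} holds with $\kappa=(U-2\alpha)/C_N$ for all $U>2\alpha$. Theorem \ref{thm:gs} provides a ground state at every threshold with $U>2\alpha$. Our main result, Theorem \ref{thm:main}, concerns the largest $\kappa$ for which \eqref{FLS} holds for $N=2$ and all $U<U_c$. This number $J(\alpha)$ is also the jump of $\partial_UE^{(2)}_U$ at $U_c$. With $\delta_c=U_c-2\alpha$ we prove that
$$
C^{-1}\delta_c\ln(2+1/\delta_c)\le J(\alpha)\le C\,\delta_c\ln(2+1/\delta_c)\qquad\text{for all }\alpha>0\,,
$$
and we identify the exact coefficient for small $\delta_c$. We do not determine for which $\alpha$ the number $\delta_c$ vanishes, and we prove an upper bound on $\kappa$ only for $N=2$.

\emph{Conventions.} Let $g_{x,\eta}\in L^2(\R^3)$ be the average of $g_y$ over the sphere $|y-x|=\eta$. The commutator argument of Lieb and Yamazaki \cite{LY} gives
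\begin{equation}\label{LY}
\pm\phi(g_x-g_{x,\eta})\le C\sqrt\eta\,(p^2+H_f+1)\,.
\end{equation}
Hence $H$ has the form domain of $\sum p_i^2+H_f$, with an equivalent form norm, and it is the limit in form norm of the Hamiltonians with $g_{x,\eta}$ in place of $g_x$. Identities involving $g_x$ are first verified for $\eta>0$ and then extended to $\eta=0$. This applies also to Feynman's formula \cite{Fe} for vacuum matrix elements of the semigroup; see \cite{FLST,DS,HM}.

\section{Many Polarons}

\begin{Theorem}[\textbf{Linear bound on the inverse radius}]\label{thm:N}
For every $N\ge2$ there is a constant $C_N$ such that, for all $U\ge2\alpha>0$,
\begin{equation}\label{opineq}
H^{(N)}_U\ge\widetilde E^{(N)}_U+\frac{U-2\alpha}D-\frac{C_N}{D^2}\,.
\end{equation}
If $U>2\alpha$ and the system is bound, then \eqref{FLS} holds for all normalized $\Psi$ with $\kappa=(U-2\alpha)/C_N$.
\end{Theorem}

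Thus the attraction mediated by the field exceeds its Coulomb value by no more than a localization error, however large $\alpha$ is.

\begin{proof}
The proof has four steps. The last one is taken from \cite{FLS}.

\emph{Step 1. Splitting the field at a plane.} A localization of the phonons to half-spaces is used in the appendix of \cite{FLST}. We use a different splitting, which separates the Coulomb attraction exactly.

Describe $f\in L^2(\R^3)$ by its potential $F(x)=\la g_x,f\ra$, for which $4\pi\|f\|^2=\int|\nabla F|^2$. Given a plane $\Sigma$, we have the orthogonal decomposition
$$
L^2(\R^3)=\h_+\oplus\h_-\oplus\h_0\,,
$$
where the potentials in $\h_\pm$ are supported in the two half-spaces and those in $\h_0$ are harmonic off $\Sigma$. For $x$ on the side $\pm$ write $g_x=g^\pm_x+g^0_x$, where the potential of $g_x^\pm$ is the Dirichlet Green's function of that half-space. By the method of images, $\la g^0_x,g^0_y\ra$ equals $|x-y|^{-1}$ if $\Sigma$ separates $x$ from $y$. Otherwise it equals $|x^*-y|^{-1}$, with $x^*$ the mirror image of $x$. In particular,
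\begin{equation}\label{grad}
\Delta_xg^0_x=0\,,\qquad\|\nabla_xg^0_x\|^2=\tfrac12\operatorname{dist}(x,\Sigma)^{-3}\,.
\end{equation}
The part $g^0_x$ is not affected by smearing with $\eta<\operatorname{dist}(x,\Sigma)$.

For real $f$ let $\D(f)=H_f-\phi(f)+\|f\|^2$. This operator is unitarily equivalent to $H_f$, and its kernel is spanned by the normalized coherent state $c(f)$. If $f$ depends on a parameter, then $\la c,\partial c\ra=0$ and $\|\partial c\|=\|\partial f\|$.

Consider states in which the $n_\pm$ particles with labels in $I_\pm$ lie on the side $\pm$, at distance at least $s$ from $\Sigma$. Put $G_\pm=\sqrt\alpha\sum_{i\in I_\pm}g^0_{x_i}$ and, with phonons in $\h_\pm$ only,
$$
K_\pm=\sum_{i\in I_\pm}\big(p_i^2-\sqrt\alpha\,\phi(g^\pm_{x_i})\big)+H_f+\sum_{i<j\in I_\pm}\frac U{|x_i-x_j|}-\|G_\pm\|^2\,.
$$
Completing the square gives
\begin{align}
H^{(N)}_U&=K_++K_-+\D(G_++G_-)+\sum_{i\in I_+,\,j\in I_-}\frac\delta{|x_i-x_j|}\,,\label{split}\\
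H^{(n_\pm)}_U&=K_\pm+\D(G_\pm)\,.\label{split1}
\end{align}
Here $\D$ acts in the Fock space over $\h_0$ in \eqref{split}, and over $\h_0\oplus\h_\mp$ in \eqref{split1}. Evaluating \eqref{split1} in states $\xi\otimes c(G_\pm)$ and using \eqref{grad}, we find
\begin{equation}\label{Kcube}
K_\pm\ge E^{(n_\pm)}_U-\frac{\alpha n_\pm}{2s^3}\,.
\end{equation}

\emph{Step 2. An error term that is independent of $\alpha$.}

\begin{Lemma}\label{lem:K}
On the states just described, $K_\pm\ge E^{(n)}_U-C_ns^{-2}$, where $n=n_\pm$ and $C_n$ depends on $n$ only.
\end{Lemma}

\begin{proof}
For a kernel $Q$ let $H[Q]$ be the $n$-polaron Hamiltonian whose coupling functions have inner products $|x-y|^{-1}-Q(x,y)$, with the potential $-\alpha\sum_{i,j}Q(x_i,x_j)$ added. Then $H[0]=H^{(n)}_U$, and $K_\pm=H[Q^\Sigma]$ with $Q^\Sigma(x,y)=\la g^0_x,g^0_y\ra$. We also use
$$
Q_s(x,y)=\frac1{2\pi^2}\int\frac{e^{ik(x-y)}}{k^2(1+s^4k^4)}\,dk\,.
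$$
Write $Q(\nu)=\iint Q\,d\nu\,d\nu$ for a signed measure $\nu$. By Feynman's formula, the lowest energy of $H[Q]$ among states supported in a bounded open set $O\subset\R^{3n}$ is
\begin{equation}\label{path}
-\lim_{T\to\infty}\frac1T\ln\int dW_O(\omega)\exp\Big(\mathcal S_T(\omega)+\frac\alpha4\int_0^T\!\!\int_0^Te^{-|t-t'|}Q(\nu_{t,t'})\,dt\,dt'\Big).
\end{equation}
Here $dW_O$ is Wiener measure on paths staying in $O$, integrated over the starting point, $\mathcal S_T$ is the exponent for $Q=0$, and $\nu_{t,t'}=\sum_i(\delta_{\omega_i(t)}-\delta_{\omega_i(t')})$. In combining the retarded and instantaneous terms we dropped a contribution that is bounded uniformly in $T$.

We claim that there is a $b_n\ge1$ such that
\begin{equation}\label{dipole}
Q_s(\nu)\le b_nM^{-3}Q_{s/M}(\nu)
\end{equation}
whenever $M\ge1$ and $\nu=\sum_{i=1}^n(\delta_{x_i}-\delta_{y_i})$ with $|x_i-y_i|\le s/M$. By scaling we may take $s=M$. By duality,
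$$
Q_s(\nu)^{1/2}=\sup\Big\{\int F\,d\nu:\ \|\nabla F\|_2^2+s^4\|\nabla^3F\|_2^2\le4\pi\Big\}.
$$
For such an $F$, Sobolev's inequalities give $\|\nabla F\|_\infty+\|\nabla^2F\|_6+\|\nabla^3F\|_2\le CM^{-3/2}$. Each connected component of $\bigcup_i\{|x-x_i|<2\}$ has diameter at most $4n$ and $\nu$-measure zero. On each component subtract from $F$ one of its values there. Then multiply by a cutoff that is supported in the union, equals one on the balls $\{|x-x_i|\le1\}$, and has derivatives bounded in terms of $n$. The resulting function $\tilde F$ satisfies $\int\tilde F\,d\nu=\int F\,d\nu$ and $\|\nabla\tilde F\|_2+\|\nabla^3\tilde F\|_2\le C_nM^{-3/2}$. This proves \eqref{dipole}.

Let $e(s)=E^{(n)}_U-\inf\operatorname{spec}H[Q_s]$. Since $Q_s(x,x)=C/s$, formula \eqref{path} shows that $0\le e(s)\le C\alpha n^2/s$. Choose $M=2b_n$ and $\theta=b_nM^{-3}=1/(2M^2)$. By the IMS formula we can confine each particle to a ball of diameter $s/M$ at the cost $4\pi^2nM^2/s^2$. If $O$ is a product of such balls, we insert \eqref{dipole} in \eqref{path} and use H\"older's inequality. It follows that the energy of $H[Q_s]$ in $O$ is at least
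$$
(1-\theta)E^{(n)}_U+\theta\inf\operatorname{spec}H[Q_{s/M}]=E^{(n)}_U-\theta\,e(s/M)\,.
$$
Therefore
$$
s^2e(s)\le4\pi^2nM^2+\tfrac12(s/M)^2e(s/M)\,.
$$
Since $s^2e(s)\to0$ as $s\to0$, iteration gives $e(s)\le8\pi^2nM^2s^{-2}$.

Finally, let $\nu$ be supported at distance at least $s$ from $\Sigma$, and let $\rho_s$ be the uniform probability measure on the ball of radius $s$. By the mean value property, $\int g^0_x\,d\nu$ is the projection of $\int g_x\,d(\rho_s*\nu)$ onto $\h_0$. There is a universal $\epsilon>0$ with $|\int e^{ikx}d\rho_1|^2\le(1+\epsilon^4k^4)^{-1}$. Hence $Q^\Sigma(\nu)\le Q_{\epsilon s}(\nu)$, and \eqref{path} yields $K_\pm\ge E^{(n)}_U-e(\epsilon s)$.
\end{proof}

\emph{Step 3. Choice of the plane.} Let $d\Sigma$ be Lebesgue measure on the three families of planes orthogonal to a coordinate axis. For $X=(x_1,\dots,x_N)$ let $d_\Sigma(X)$ be the distance from $\Sigma$ to the nearest particle if there are particles on both sides, and zero otherwise. This function is $1$-Lipschitz in $X$. Along some axis two consecutive particles are at least $D/(\sqrt3N)$ apart, so $\int d_\Sigma^{\,p}\,d\Sigma$ is comparable to $D^{p+1}$, with constants depending on $N$ and $p$. Put
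$$
\chi_{\Sigma,s}=Z^{-1/2}(d_\Sigma-s)_+\,,\qquad Z=\frac1{60}\int d_\Sigma^{\,6}\,d\Sigma\,.
$$
Then $\iint\chi_{\Sigma,s}^2\,s^3ds\,d\Sigma=1$ on $\{D>0\}$. Since $|\nabla(v/|v|)|\le|\nabla v|/|v|$ for any vector-valued function $v$,
$$
\iint\big(|\nabla\chi_{\Sigma,s}|^2+s^{-2}\chi_{\Sigma,s}^2\big)s^3ds\,d\Sigma\le\frac1{3Z}\int d_\Sigma^{\,4}\,d\Sigma\le\frac{C_N}{D^2}\,.
$$
The function $\chi_{\Sigma,s}\Psi$ is a sum of states with disjoint supports of the kind considered in Step 1, with $n_\pm\ge1$. On each of them $H\ge\widetilde E+\delta/D-C_Ns^{-2}$, by \eqref{split} and Lemma \ref{lem:K}. The IMS formula now gives \eqref{opineq} for $\Psi$ compactly supported in $\{D>0\}$. The general case follows by density and Hardy's inequality.

\emph{Step 4. The radius.} Let $\ell_c=4C_N/\delta$ and $\ell\ge\ell_c$. We localize to the regions $D\le\ell$ and $D\ge\ell/2$. In the first we use $H\ge E$, and in the second $H\ge\widetilde E+\delta/(2D)$. With $a=\widetilde E-E$ and a universal $b$ this gives
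$$
H-\widetilde E\ge-(a+b\ell^{-2})\,1_{D<\ell}+\frac\delta{2D}\,1_{D>\ell}\,.
$$
We may assume that $\lambda=\la\Psi|\widetilde E-H|\Psi\ra/a$ is positive, so that $\lambda\in(0,1]$. The probability density $\rho$ of $D$ in the state $\Psi$ then satisfies
$$
\Big((1-\lambda)a+\frac b{\ell^2}\Big)\int_0^\ell\rho(r)\,dr\ge\int_\ell^\infty\Big(\lambda a+\frac{\delta}{2r}\Big)\rho(r)\,dr\qquad\text{for all }\ell\ge\ell_c\,.
$$
The calculus lemma \cite[Lemma~4]{FLS} states that this implies
$$
\int_0^\infty\frac{\rho(r)}r\,dr\ge\frac{\lambda\delta}{2(b+\delta\ell_c)}\,.
$$
After enlarging $C_N$, this is the assertion.
\end{proof}

\begin{remark}\label{rem:fermi}
Only Step 2 uses the absence of Fermi statistics. With \eqref{Kcube} in place of Lemma \ref{lem:K}, a term $-C_N\alpha D^{-3}$ appears in \eqref{opineq}. One then obtains \eqref{FLS} for any statistics with $\kappa=\delta/[C_N(1+\sqrt{\alpha\delta})]$.
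\end{remark}

\section{Ground States at Threshold}

Let $P_f$ be the phonon momentum and $\tau_z=e^{-iz\cdot P_f}$. States of total momentum zero are functions $\Psi:\R^{3N}\to\F$ with $\Psi(x_1+z,\dots,x_N+z)=\tau_z\Psi(X)$. Their norm, and the form of the fiber Hamiltonian $H(0)$, are obtained by integrating over the relative coordinates only. If $\zeta$ is a real, normalized function of the center of mass $\bar x$, then
$$
\la\zeta\Psi|H|\zeta\Psi\ra=\la\Psi|H(0)|\Psi\ra+N^{-1}\|\nabla\zeta\|^2\|\Psi\|^2\,.
$$
Hence Theorem \ref{thm:N} holds for $H(0)$ as well.

We need two notions of positivity. We call $\Psi$ \emph{Fock-positive} if all its components are non-negative functions of the phonon positions. We call it \emph{Schr\"odinger-positive} if it is non-negative in the representation where the $\phi(f)$, $f$ real, are multiplication operators and the vacuum $\Omega$ is the function $1$. Both properties are preserved by $\tau_z$, and hence by the semigroup of the kinetic energy. They are also preserved by $e^{-tH_f}$ and $e^{t\phi(g_{x,\eta})}$. By Trotter's formula they are preserved by $e^{-tH(0)}$. The same formula shows that no other fiber has lower energy, so that $\inf\operatorname{spec}H(0)=E$; see \cite[Sec.~4]{MS}.

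A \emph{ground state} is a normalized eigenfunction of $H(0)$ with eigenvalue $E$. It solves $H\Psi=E\Psi$ weakly on $\R^{3N}$. For real Lipschitz functions $\chi$ of compact support it therefore satisfies
\begin{equation}\label{ims}
\la\chi\Psi|H-E|\chi\Psi\ra=\|(\nabla\chi)\Psi\|^2\,.
\end{equation}
The same holds in the fiber for bounded Lipschitz functions of the relative coordinates.

\begin{Theorem}[\textbf{Binding at threshold}]\label{thm:gs}
Let $U>2\alpha$ be a limit of values $U_n$ at which the $N$-polaron system is bound. Then $H^{(N)}_U(0)$ has a ground state $\Psi$, which is unique up to a phase. Moreover $\la\Psi|\exp\sqrt{\delta D/C_N}\,|\Psi\ra\le C$, where $C_N$ depends only on $N$ and $C$ is universal.
\end{Theorem}

The proof uses two lemmas, which will be needed again in Section \ref{sec:weak}.

\begin{Lemma}[\textbf{Compactness}]\label{lem:comp}
(a) Let $\alpha_n\to\alpha\ge0$ and $U_n\to U$, and let $H_n$, $E_n$ be the corresponding Hamiltonians and energies. Let $\Xi_n$ be normalized, supported in a fixed bounded subset of $\R^{3N}$, and such that $\la\Xi_n|H_n-E_n|\Xi_n\ra\le\frac14$. Then every weak limit point $\Xi$ has $\|\Xi\|^2\ge\frac12$.

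(b) Let $\alpha$ be fixed and $U_n\to U$. Suppose there are normalized $\Psi_n$ with $\la\Psi_n|H_n(0)-E_n|\Psi_n\ra\to0$ and $\liminf\la\Psi_n|D^{-1}|\Psi_n\ra>0$. Then $H_U(0)$ has a ground state.
\end{Lemma}

\begin{proof}
(a) The $\Xi_n$ are bounded in form norm. Let $\epsilon>0$. The $g_{x,\eta}$ with $x$ in a bounded set form a precompact subset of $L^2$. By \eqref{LY} we can thus choose $\eta$ and a finite rank projection $\Pi$ such that replacing $g_x$ by $\Pi g_{x,\eta}$ changes $H_n$ by at most $\epsilon(\sum p_i^2+H_f+1)$ on the states in question.

The new Hamiltonian is $H_n'\otimes1+1\otimes H_f^\perp$, where $H_f^\perp$ counts the phonons in $\ker\Pi$. Evaluating it in states without such phonons shows that $H_n'\ge E_n-\epsilon(\sum p_i^2+H_f+1)$. Hence $\la\Xi_n|H_f^\perp|\Xi_n\ra\le\frac14+C\epsilon\le\frac12$ for small $\epsilon$. The components of the $\Xi_n$ in $\ker H_f^\perp$ therefore have squared norm at least $\frac12$. They form a precompact set, by Rellich's theorem and the bound on $H_f$.

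(b) By Hardy's inequality $\la\Psi_n|D^{-2}|\Psi_n\ra$ is bounded. Hence $\|1_{D\le R}\Psi_n\|$ stays away from zero for some $R$. By the IMS formula, (a) applies to the normalizations of $\zeta(\bar x)\chi(D)\Psi_n$, if the fixed cutoffs $\zeta$ and $\chi$ are wide enough. So a subsequence of $\Psi_n$ has a non-zero weak limit. This limit is annihilated by the non-negative form $H_U(0)-E_U$, by lower semicontinuity.
\end{proof}

\begin{Lemma}[\textbf{Positivity}]\label{lem:pos}
Let $\alpha>0$. A non-zero, Fock-positive weak solution of $H\Psi=E\Psi$ that lies locally in the form domain has a non-zero vacuum component $\psi_0=\la\Omega,\Psi\ra$. A ground state is unique up to a phase, and can be chosen rotation invariant and positive in both senses.
\end{Lemma}

\begin{proof}
Suppose that the first non-zero component $\psi_n$ has $n\ge1$. The equation in the $(n-1)$-phonon sector reads $\sum_ia(g_{x_i})\psi_n=0$, which is impossible since $g_x>0$.

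For a Fock-positive ground state, the equation in the vacuum sector says that $\psi_0$ is a non-negative supersolution of a Coulomb Schr\"odinger equation. Hence $\psi_0>0$ almost everywhere. The positive and negative parts of a real ground state lie in the same eigenspace, so one of them vanishes. This gives uniqueness, and the remaining claims follow from it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gs}]
Choose normalized $\Psi_n$ whose energy exceeds $E_{U_n}$ by at most $\min\{1/n,(\widetilde E_{U_n}-E_{U_n})/2\}$. By Theorem \ref{thm:N}, Lemma \ref{lem:comp}(b) applies. Uniqueness is in Lemma \ref{lem:pos}.

The decay follows from Agmon's argument, which was used at threshold in \cite{HJL}. Let $\ell=2C_N/\delta$ with $C_N\ge2$ from \eqref{opineq}, so that $H-E\ge2/(\ell D)$ on $\{D\ge\ell\}$. The function $\chi=(\min\{e^{\sqrt{D/\ell}},L\}-e)_+$ satisfies $|\nabla\chi|^2\le1_{D>\ell}\,(\chi^2+e^2)/(\ell D)$. Hence \eqref{ims} gives $\la\Psi|\chi^2\ell/D|\Psi\ra\le e^2$. Letting $L\to\infty$ we obtain $\la\Psi|e^{\sqrt{D/\ell}}|\Psi\ra\le C$.
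\end{proof}

\section{The Bipolaron}

From now on $N=2$, $y=x_1-x_2$ and $r=|y|$. The binding energy $B_U=2E^{(1)}-E^{(2)}_U$ is convex in $U$. For $U<U_c$, inequality \eqref{FLS} holds for all $\Psi$ if and only if $H_{U+B_U/\kappa}\ge2E^{(1)}$, that is, if and only if $\kappa\le B_U/(U_c-U)$. The best constant that works for all $U<U_c$ is therefore
\begin{equation}
J(\alpha)=\lim_{U\uparrow U_c}\frac{B_U}{U_c-U}\,.
\end{equation}
The transition is of first order if $J(\alpha)>0$. Recall that $\delta_c=U_c-2\alpha\ge0$. The effective mass $m=m(\alpha)$ is defined by the expansion $E^{(1)}+P^2/(2m)+o(P^2)$ of the energy of one polaron with total momentum $P$.

\begin{Theorem}[\textbf{Optimal bound on the bipolaron radius}]\label{thm:main}
There is a universal constant $C$ such that the following holds for all $\alpha>0$.
\begin{enumerate}
\item[(a)] With both bounds understood to be zero if $\delta_c=0$,
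$$
C^{-1}\delta_c\ln(2+1/\delta_c)\le J(\alpha)\le C\,\delta_c\ln(2+1/\delta_c)\,.
$$
\item[(b)] $J(\alpha)=(1+o(1))\,3m(\alpha)\,\delta_c\ln(1/\delta_c)$, where $o(1)\to0$ as $\delta_c\to0$, uniformly in $\alpha$.
\item[(c)] $H^{(2)}_{U_c}(0)$ has a ground state if and only if $\delta_c>0$.
\item[(d)] Let $\delta_c=0$ and $U=2\alpha-\epsilon$ with $0<\epsilon\le\alpha$. Then $B_U\le C\epsilon^2\ln^2(2+1/\epsilon)$, and every normalized $\Psi$ with $\la\Psi|H_U|\Psi\ra\le2E^{(1)}$ satisfies
$$
\la\Psi|r^{-1}|\Psi\ra\le C\epsilon\ln^2(2+1/\epsilon)\,.
$$
\end{enumerate}
\end{Theorem}

Two comments are in order.
\begin{enumerate}
\item The assumption $U_c>2\alpha$ made in \cite{FLS} is necessary as well as sufficient. If it fails, the energy is differentiable at $U_c$ and the radius diverges as $U\uparrow U_c$.
\item By \eqref{known1}, $\delta_c\to0$ as $\alpha\to0$. Parts (b) and (d) together therefore describe the transition for all small $\alpha$.
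\end{enumerate}

The theorem rests on the following description of weakly bound states. The relevant inverse length is
$$
\sigma=|\delta|+\sqrt{B_U}\,.
$$

\begin{proposition}[\textbf{Weakly bound bipolarons}]\label{prop}
Fix $A>0$. Let $0<\alpha\le A$ and $0\le U\le U_c$, and let $\Psi$ be a ground state of $H^{(2)}_U(0)$. Then $\sigma>0$ and
\begin{equation}\label{upper}
\la\Psi|r^{-1}|\Psi\ra\le C_A\,\sigma\ln(2+1/\sigma)\,.
\end{equation}
Along any sequence of such parameters with $0<\delta\to0$ and $B_U/\delta^2\to0$,
\begin{equation}\label{asymp}
\la\Psi|r^{-1}|\Psi\ra=(1+o(1))\,3m\,\delta\ln(1/\delta)\,.
\end{equation}
\end{proposition}

We prove this in Section \ref{sec:weak}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $U<U_c$ there is a ground state $\Psi_U$, by \cite{MS} or by Lemma \ref{lem:comp}(b). Using it as a trial state at $U_c$ and at $U'<U$ gives
\begin{equation}\label{FH}
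\frac{B_U}{U_c-U}\le\la\Psi_U|r^{-1}|\Psi_U\ra\le\frac{B_{U'}-B_U}{U-U'}\,.
\end{equation}
With $U'=2U-U_c$ we see that $\la\Psi_U|r^{-1}|\Psi_U\ra\to J$ as $U\uparrow U_c$. In particular $J\ge\delta_c/C_2$, by Theorem \ref{thm:N}. By \eqref{known2} we can fix $A$ and $c>0$ such that $\delta_c\ge c\alpha$ for $\alpha\ge A$.

Consider a sequence of $\alpha$'s with $0<\delta_c\to0$. Eventually $\alpha\le A$. Choose $U$ so close to $U_c$ that $\delta/\delta_c\to1$, $B_U/\delta^2\to0$ and $\la\Psi_U|r^{-1}|\Psi_U\ra/J\to1$. Then \eqref{asymp} gives (b). If $\delta_c=0$, then $\sigma\to0$ as $U\uparrow U_c$, and \eqref{upper} gives $J=0$.

Since $m$ is bounded above and below on $[0,A]$ (see \eqref{gap} below), this proves (a) for $\delta_c$ smaller than some $\delta_0>0$. If $\delta_c\ge\delta_0$, then $\alpha\le C\delta_c$, and convexity and \eqref{known1} give
$$
\delta_c/C_2\le J\le B_0/U_c\le\tfrac76\alpha\le C\delta_c\,.
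$$
This completes the proof of (a). Part (c) follows from Theorem \ref{thm:gs} and the assertion $\sigma>0$ in Proposition \ref{prop}.

For (d), let $0<\epsilon\le2\alpha$. Then \eqref{FH} and \eqref{upper} yield
$$
B_U\le C\epsilon\,(\epsilon+\sqrt{B_U})\ln(2+1/\epsilon)\,,
$$
which implies the bound on $B_U$. If $\epsilon\le\alpha$ and $\la\Psi|H_U|\Psi\ra\le2E^{(1)}$, then using $\Psi$ as a trial state at $U-\epsilon$ gives $\epsilon\la\Psi|r^{-1}|\Psi\ra\le B_{U-\epsilon}$.
\end{proof}

\section{Weakly Bound Bipolarons}\label{sec:weak}

We prove Proposition \ref{prop} in five steps. Constants may depend on $A$, and $B=B_U$. We choose $\Psi$ as in Lemma \ref{lem:pos} and define $u\ge0$ by
$$
\|\Psi(X)\|_\F=\frac{u(r)}{\sqrt{4\pi}\,r}\,,\qquad\text{so that}\qquad\int_0^\infty u^2\,dr=1\,.
$$
We shall see that for $r\gg1$ the function $u$ nearly solves
\begin{equation}\label{ode}
w''=m\,(\delta/r+B)\,w\,,
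\end{equation}
and that only a fraction $O(\sigma)$ of the state lies at $r=O(1)$.

\medskip
\emph{Step 1. A single polaron.} Let
$$
h(P)=(P-P_f)^2-\sqrt\alpha\,\phi(g_0)+H_f-E^{(1)}\,,
$$
and let $h_P$ be its quadratic form. We use two known facts. First, $0$ is a simple, isolated eigenvalue of $h(0)$, and its normalized eigenvector $\Phi$ is not orthogonal to $\Omega$; see \cite[Sec.~4]{DS}. We take $\Phi$ positive in both senses. Second, $\inf\operatorname{spec}h(P)$ is a non-decreasing function of $P^2$, which is strictly increasing and concave as long as it is less than $1$ \cite[Thm.~1]{Po}. All these quantities are continuous in $\alpha\in[0,A]$. Hence there is a $\gamma>0$ with
\begin{equation}\label{gap}
h(0)\ge\gamma\Pi^\perp\,,\qquad\la\Omega,\Phi\ra\ge\gamma\,,\qquad h(P)\ge\gamma\min\{P^2,1\}\,,
\end{equation}
where $\Pi^\perp=1-|\Phi\ra\la\Phi|$. Since $\la\Phi,P_f\Phi\ra=0$, we have $h_P(\Phi)=P^2$. In particular $\gamma\le1/(2m)\le1$.

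It follows that, for all $P$, $\xi$ and $\Theta$,
\begin{align}
|P|\,|\la\Theta,\xi\ra|&\le C(\|\Theta\|+\|P_f\Theta\|)\,h_P(\xi)^{1/2}\,,\label{one1}\\
\|\Pi^\perp\xi\|&\le C\,h_P(\xi)^{1/2}\,.\label{one2}
\end{align}
Indeed, \eqref{one1} is immediate for $|P|\le1$. For $|P|>1$ write $P=(P-P_f)+P_f$ and use $\|(P-P_f)\xi\|^2+\|\xi\|^2\le Ch_P(\xi)$. Inequality \eqref{one2} is immediate unless $P$ is small. For small $P$, \eqref{gap} gives
$$
\tfrac\gamma2\|\Pi^\perp\xi\|^2\le h_P(\Pi^\perp\xi)\le2h_P(\xi)+2P^2\|\xi\|^2\le Ch_P(\xi)\,.
$$

Now let $\Theta=2h(0)^{-1}P_f\Phi$ and $\Phi_P=\Phi+P\cdot\Theta$. Second order perturbation theory gives $P^2/(2m)=P^2-2\la P\cdot P_f\Phi,P\cdot\Theta\ra$, and therefore
$$
h(P)\Phi_P=\frac{P^2}{2m}\Phi-2\Pi^\perp(P\cdot P_f)(P\cdot\Theta)+P^2\,P\cdot\Theta\,.
$$
From \eqref{one1} and \eqref{one2} we conclude that
\begin{equation}\label{corr}
\Big|h_P(\Phi_P,\xi)-\frac{P^2}{2m}\la\Phi,\xi\ra\Big|\le CP^2h_P(\xi)^{1/2}\,.
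\end{equation}
In particular $h_P(\Phi_P)\le C(P^2+P^4)$. All of this applies equally to two independent polarons, that is, to $h(P_1)\otimes1+1\otimes h(P_2)$ with $P=(P_1,P_2)\in\R^6$, the eigenvector $\Phi\otimes\Phi$ and the same $m$.

\medskip
\emph{Step 2. The amplitude at short distances.}

\begin{Lemma}\label{lem:jensen}
If $R\ge1$ and $R\sigma\le1$, then $\int_{|y|\le R}e^{-y^2}\psi_0(y)\,dy\le CR^{-1/2}$.
\end{Lemma}

If $\sigma$ were zero we could let $R\to\infty$ and obtain $\psi_0=0$, contrary to Lemma \ref{lem:pos}. So Lemma \ref{lem:jensen} implies $\sigma>0$.

\begin{proof}
Let $V(y)=e^{-y^2}$ and $f(y)=e^{-y^2/R^2}$, and let $k_T$ be the vacuum component of $e^{-T(H(0)+V-E)}f\Omega$. By Duhamel's formula and Fock-positivity,
$$
CR^{3/2}\ge\la f\Omega,\Psi\ra\ge\int_0^{R^2}dT\int k_T(y)V(y)\psi_0(y)\,dy\,.
$$
It is therefore enough to show that $k_T(y)\ge c>0$ for $T\le R^2$ and $|y|\le R$.

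Let $\omega,\omega'$ be independent paths starting at $0$, each distributed according to the normalized one-polaron path measure on $[0,T]$. Put $y_t=y+\omega(t)-\omega'(t)$ and $z_T=\la\Omega,e^{-Th(0)}\Omega\ra\in[\gamma^2,1]$. Feynman's formula reads
\begin{gather*}
k_T(y)=e^{-TB}z_T^2\ \mathbb E\exp\Big(-W-\int_0^TV(y_t)\,dt-\frac{|y_T|^2}{R^2}\Big),\\
W=U\int_0^T\frac{dt}{|y_t|}-\alpha\int_0^T\!\!\int_0^T\frac{e^{-|t-t'|}\,dt\,dt'}{|y+\omega(t)-\omega'(t')|}\,.
\end{gather*}
We have $TB\le1$. By Jensen's inequality it remains to bound the expectations of $W$, $\int V(y_t)\,dt$ and $|y_T|^2/R^2$ from above.

As in \cite[Sec.~2]{DS}, the characteristic function of $\omega(t)$ is
$$
\varphi_t(k)=z_T^{-1}\la\Omega,e^{-th(k)}e^{-(T-t)h(0)}\Omega\ra\,.
$$
By \eqref{one1} with $\Theta=\Omega$,
\begin{equation}\label{phi1}
\int_0^T|\varphi_t(k)|^2dt\le C\la\Omega,h(k)^{-1}\Omega\ra\le Ck^{-2}\,.
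\end{equation}
Hence $\mathbb E\int_0^TV(y_t)\,dt\le C\int|\hat V(k)|k^{-2}dk\le C$.

The function $\varphi_T$ is entire, and $\operatorname{Re}h(i\lambda)=h(0)-\lambda^2$ for $\lambda\in\R^3$. Thus $\mathbb Ee^{\lambda\cdot\omega(T)}\le\gamma^{-2}e^{T\lambda^2}$. This gives $\mathbb E|\omega(T)|^2\le CT$, and so $\mathbb E|y_T|^2\le CR^2$.

Finally, $\mathbb EW=(2\pi^2)^{-1}\int e^{iky}k^{-2}\Gamma(k)\,dk$ with
$$
\Gamma=\int_0^T\big(\delta+\alpha e^{-t}+\alpha e^{t-T}\big)|\varphi_t|^2dt+\frac\alpha2\int_0^T\!\!\int_0^Te^{-|t-t'|}|\varphi_t-\varphi_{t'}|^2dt\,dt'\,.
$$
The double integral is at most $Ck^{-2}$ by \eqref{phi1}. We claim that it is also at most $C$. By \eqref{gap} and the spectral theorem,
$$
\varphi_t(k)=\int_{[0,\infty)}e^{-t\lambda}\,d\nu(\lambda)+O(e^{-\gamma(T-t)})
$$
for a complex measure $\nu$ that is independent of $t$ and has total variation at most $\gamma^{-2}$. The claim follows from Minkowski's inequality, because $\int_0^\infty|e^{-\lambda t}-e^{-\lambda(t+s)}|^2dt\le s$ for all $\lambda,s\ge0$. Using also $|\varphi_t|\le1$, we arrive at
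$$
|\Gamma(k)|\le C|\delta|\min\{T,k^{-2}\}+C\min\{1,k^{-2}\}\,.
$$
Hence $\mathbb EW\le C(1+|\delta|\sqrt T)\le C$.
\end{proof}

\emph{Step 3. The equation at large distances.}

\begin{Lemma}\label{lem:ode}
Let $R\ge1$ and $R\sigma\le M$. Let $w_R$ be the orthogonal projection of $u$ in $L^2(R,4R)$ onto the solutions of \eqref{ode}. Then
$$
\|u-w_R\|_{L^2(R,4R)}\le C_MR^{-1/2}\|u\|_{L^2(R/2,8R)}\,.
$$
\end{Lemma}

\begin{proof}
We transplant $\Psi$ to the Hilbert space of two independent polarons. There we test it against functions built from $\Phi_P$, as with the correctors of homogenization theory.

Fix a unit vector $e$, let $\Sigma=e^\perp$, and put
$$
O=\{R/2<r<8R,\ y\cdot e>r/4,\ |\bar x|<R/32\}\,.
$$
In $O$ the particles are on opposite sides of $\Sigma$, at distance at least $R/32$ from it. Let $q$ be the form of $H^{(2)}_{2\alpha}-2E^{(1)}$. Let $\tilde q\ge0$ be the form of $H^{(1)}\otimes1+1\otimes H^{(1)}-2E^{(1)}$ in $L^2(\R^6)\otimes\F\otimes\F$. By \eqref{split} and \eqref{split1}, on states supported in $O$ both forms can be written as
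$$
K\otimes1+1\otimes\D\,,\qquad K=K_++K_--2E^{(1)}\,,
$$
with the same operator $K$ in $L^2(O)\otimes\F(\h_+\oplus\h_-)$. Only the second tensor factor and the operator $\D$ differ. The kernel of $\D$ is spanned by $c=c(G_++G_-)$ for $q$, and by $\tilde c=c(G_+)\otimes c(G_-)$ for $\tilde q$. We have $K\ge-CR^{-3}$ by \eqref{Kcube}. By \eqref{grad},
$$
\|\nabla c\|=\|\nabla\tilde c\|\le CR^{-3/2}\,,\qquad\|\Delta c\|+\|\Delta\tilde c\|\le CR^{-3}\,.
$$
In particular the two compressed forms agree:
$$
k(\xi):=q(\xi\otimes c)=\tilde q(\xi\otimes\tilde c)\,.
$$

We say that a state $Y$ supported in $O$ has \emph{size} $n$ if $\|Y\|\le Cn$ and $q(Y)\le CR^{-2}n^2$. Then $\|Y\|_{H^1}\le Cn$. Write $Y=Y^\flat\otimes c+Y^\perp$, with $Y^\perp(X)$ orthogonal to $c(X)$ in the second factor. Then $\|Y^\flat\|_{H^1}\le Cn$. Since $\D\ge1$ on the complement of $c$,
\begin{equation}\label{perp}
\|Y^\perp\|\le CR^{-1}n\,.
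\end{equation}
Only the kinetic energy couples the two components, and an integration by parts gives
\begin{align}
q(\xi\otimes c,Y)-k(\xi,Y^\flat)&=-\la2\nabla\xi\otimes\nabla c+\xi\otimes\Delta c,\,Y^\perp\ra\notag\\
&=O\big(R^{-5/2}n\|\xi\|_{H^1}\big).\label{off}
\end{align}
Taking $\xi=Y^\flat$ and using the Schwarz inequality for $q+CR^{-3}\ge0$, we get $k(Y^\flat)\le CR^{-2}n^2$. The same definitions and bounds apply to $\tilde q$ and $\tilde c$.

Let $\chi$ be a cutoff supported in $O$, with $|\nabla\chi|\le C/R$, that equals one near
$$
O'=\{R\le r\le4R,\ y\cdot e\ge r/2,\ |\bar x|\le R/64\}\,.
$$
The function $v=\delta/r+B$ is $O(R^{-2})$ on $O$. By \eqref{ims}, $Y=\chi\Psi$ thus has size $n=R^{3/2}\|u\|_{L^2(R/2,8R)}$. Put
$$
\tilde Y=Y^\flat\otimes\tilde c\,,\qquad\tau_X=\tau_{x_1}\otimes\tau_{x_2}\,,\qquad\psi(X)=\la\tau_X(\Phi\otimes\Phi),\tilde Y(X)\ra\,.
$$
Then $\tilde q(\tilde Y)\le CR^{-2}n^2$. Moreover $\psi\ge0$, since $\Psi$, $c$, $\tilde c$ and $\Phi$ are all Schr\"odinger-positive and the subspaces $\h_\pm,\h_0$ are invariant under complex conjugation. By \eqref{perp} and \eqref{one2},
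\begin{equation}\label{dens}
\int\big(\|Y(X)\|-\psi(X)\big)^2dX\le\|Y\|^2-\|\psi\|^2\le CR^{-2}n^2\,.
\end{equation}

Let $f\in H^2(\R^6)$ be real and supported in $O'$, and put $|f|=\|f\|+R^2\|\Delta f\|$. With the two-polaron $\Theta$ of Step 1, define
$$
\Xi(X)=\tau_X\big(f(X)\,\Phi\otimes\Phi-i\nabla f(X)\cdot\Theta\big).
$$
Its component of momentum $P\in\R^6$ is $\hat f(P)\Phi_P$, so $\Xi$ has size $|f|$ with respect to $\tilde q$. We apply \eqref{off} once for $\tilde q$ and once for $q$, and then use the eigenvalue equation on $O'$. With $\approx$ denoting equality up to $O(R^{-5/2}n|f|)$, this gives
$$
\tilde q(\Xi,\tilde Y)\approx k(\Xi^\flat,Y^\flat)\approx q(\Xi^\flat\otimes c,Y)=-\la\Xi^\flat,vY^\flat\ra=-\la\Xi,v\tilde Y\ra\approx-\la f,v\psi\ra\,.
$$
On the other hand, $\tilde q(\Xi,\tilde Y)\approx\la-\Delta f,\psi\ra/(2m)$ by \eqref{corr}. Together with \eqref{dens} we obtain
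$$
\Big|\int\|\Psi(X)\|\Big(-\frac{\Delta f}{2m}+vf\Big)dX\Big|\le CR^{-5/2}n|f|\,.
$$

Now take $f=\zeta(\bar x/R)\,\beta(y/r)\,\varphi(r)/r$, with fixed non-negative bump functions $\zeta,\beta$ and with $\varphi\in H^2_0(R,4R)$. We have $\Delta=\frac12\Delta_{\bar x}+2\Delta_y$. The terms containing derivatives of $\zeta$ or $\beta$ integrate to zero, because $\|\Psi(X)\|$ depends only on $r$. Since $|f|\le CR^{7/2}\|\varphi''\|$, we find
$$
\Big|\int u\,(-\varphi''+mv\varphi)\,dr\Big|\le CR^{-1/2}\|\varphi''\|\,\|u\|_{L^2(R/2,8R)}\,.
$$
Let $\varphi$ solve $-\varphi''+mv\varphi=u-w_R$ with zero Cauchy data at $R$. As $u-w_R$ is orthogonal to the solutions of \eqref{ode}, the Cauchy data vanish at $4R$ too. Since $R^2v$ is bounded, $\|\varphi''\|\le C\|u-w_R\|_{L^2(R,4R)}$. Inserting this $\varphi$ proves the lemma.
\end{proof}

\emph{Step 4. The mass inside a ball.} For $\sigma\ge\frac12$, inequality \eqref{upper} follows from Hardy's inequality, so we assume $\sigma<\frac12$. Put
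$$
\mu(R)=\int_0^Ru^2\,dr\,,\qquad S^2=\sup_{R\ge1}\frac{\mu(R)}R\le1\,.
$$
We shall prove that
\begin{equation}\label{S}
S^2\le C\sigma\,.
\end{equation}

In the variable $t=\sigma r$, equation \eqref{ode} has the bounded parameters $m\delta/\sigma$ and $mB/\sigma^2$. It has solutions $w_1=1+O(\sqrt t)$ and $w_2=t+O(t^2)$ on $0<t\le4$ that depend continuously on these parameters. Hence, for $R\sigma\le1$, the norm $R^{-1/2}\|aw_1+bw_2\|_{L^2(R,2R)}$ is comparable to $|a|+\sigma R|b|$.

Let $R$ run through the powers of two from $1$ up to the largest one, $R_1$, with $R_1\sigma\le1$. Write $w_R=a_Rw_1+b_Rw_2$. Lemma \ref{lem:ode} gives $\|u-w_R\|_{L^2(R,4R)}\le CS$. Comparing $w_R$ and $w_{2R}$ on $(2R,4R)$, we get
$$
|a_{2R}-a_R|+\sigma R|b_{2R}-b_R|\le CSR^{-1/2}\,.
$$
We sum these inequalities up to $R_1$. With $a=a_{R_1}$ and $b=b_{R_1}$, the result is
\begin{equation}\label{match}
\|u-aw_1-bw_2\|_{L^2(R,2R)}\le CS\,,\qquad|a|+|b|\le C\sqrt\sigma\,.
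\end{equation}
The second bound holds because $\|w_{R_1}\|_{L^2(R_1,4R_1)}\le1$. Consequently
$$
\mu(R)\le C\sigma R+CS^2\ln(2R)\qquad\text{for all }R\ge1\,.
$$

Suppose that \eqref{S} fails. Then there is a sequence of parameters with $\sigma_n/S_n^2\to0$ and $\alpha_n\to\alpha_*\in[0,A]$. In particular $\sigma_n\to0$. By the last inequality there is a fixed $R_*$ such that, for large $n$, only $R\le R_*$ matter in the definition of $S_n$. So $\mu_n(R_*)\ge S_n^2$, while $\mu_n(R)\le RS_n^2$ for all $R\ge1$.

By \eqref{ims}, the functions $\Psi_n/S_n$ are locally bounded in form norm. A subsequence converges weakly to a Fock-positive solution $\Psi_*$ of the equation with $\alpha=\alpha_*$ and $U=2\alpha_*$. Lemma \ref{lem:jensen} with $R=1/\sigma_n$ shows that the vacuum component of $\Psi_*$ vanishes.

Let $\Xi_n=\zeta(\bar x)\chi(r/R)\Psi_n/S_n$, where $\|\zeta\|=1$, $R\ge R_*$, and $\chi$ equals one on $[0,1]$ and zero on $[2,\infty)$. Then $1\le\|\Xi_n\|^2\le2R$, and by \eqref{ims}
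$$
\la\Xi_n|H_n-E_n|\Xi_n\ra\le CR^{-1}+\tfrac12\|\nabla\zeta\|^2\|\Xi_n\|^2\le\tfrac14\|\Xi_n\|^2
$$
for a suitable fixed choice of $R$ and of a compactly supported $\zeta$. By Lemma \ref{lem:comp}(a), $\Psi_*\neq0$. If $\alpha_*>0$, this contradicts Lemma \ref{lem:pos}. If $\alpha_*=0$, the limiting operator $H-E$ is $p_1^2+p_2^2+H_f$. A weak limit of $\Xi_n/\|\Xi_n\|$ then has squared norm at least $\frac12$ and $H_f$-expectation at most $\frac14$, so its vacuum component cannot vanish either. This proves \eqref{S}.

\medskip
\emph{Step 5. The logarithm.} By Hardy's inequality and \eqref{ims},
$$
\int_0^1\frac{u^2}r\,dr\le C\mu(2)\le C\sigma\,.
$$
Clearly also $\int_{2R_1}^\infty r^{-1}u^2\,dr\le\sigma$. By \eqref{match} and \eqref{S}, with the sum running over powers of two,
$$
\int_1^{2R_1}\frac{(u-a)^2}r\,dr\le C\sigma\sum_{1\le R\le R_1}\big(R^{-1}+\sigma R\big)\le C\sigma\,.
$$
Therefore
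\begin{equation}\label{log}
\la\Psi|r^{-1}|\Psi\ra^{1/2}=|a|\sqrt{\ln(1/\sigma)}+O(\sqrt\sigma)\,.
\end{equation}
Since $|a|\le C\sqrt\sigma$, this proves \eqref{upper}.

To prove \eqref{asymp} we may pass to a subsequence along which $\alpha$, $a/\sqrt\sigma$ and $b/\sqrt\sigma$ converge. We denote the limiting effective mass again by $m$. Note that $\sigma/\delta\to1$. By Lemma \ref{lem:ode}, a further subsequence of $\hat u(t)=\sigma^{-1/2}u(t/\sigma)$ converges in $L^2_{\rm loc}(0,\infty)$ to a solution $w$ of $w''=mw/t$. By \eqref{match}, $a/\sqrt\sigma\to w(0)$.

No mass is lost at $t=0$, by \eqref{S}. To see that none is lost at infinity, combine \eqref{opineq} with \eqref{ims} for $\chi=\min\{r,L\}$ and let $L\to\infty$. This gives $\delta\la\Psi|r|\Psi\ra\le C_2+2$. Hence $\int_0^\infty w^2\,dt=1$, and $w$ is a multiple of the decaying solution $\sqrt t\,K_1(2\sqrt{mt})$, where $K_1$ is the modified Bessel function. Integrating the identity
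$$
\frac d{dt}\Big[(tw'-w)^2-mtw^2\Big]=-3mw^2
$$
over $(0,\infty)$ yields $w(0)^2=3m$. Thus $a^2=(3m+o(1))\,\delta$, and \eqref{log} becomes \eqref{asymp}. This completes the proof of Proposition \ref{prop}. \qed

\end{document}
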